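\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Ass}[Th]{Assumption}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\multi}{\multimap}
\newcommand{\weak}{\rightharpoonup}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Coin}{Coin}

\title[A short construction of the constrained degree]{A short construction of the constrained degree for weakly upper semicontinuous perturbations}
\author{Claude}
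\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kryszewski and Maciejewski on the coincidence degree for inclusions $Au\cap F(u)\neq\emptyset$ constrained to an $\mathcal L$-retract, where $A$ is quasi-$m$-accretive with compact resolvents and $F$ is a weakly tangent set-valued map. Their two constructions, one for Hausdorff upper semicontinuous $F$ and one for linear $A$, are replaced by a single one, based on an ordinary partition of unity and one localization lemma. It also applies when $A$ is nonlinear and $F$ is only weakly upper semicontinuous.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the constrained inclusion
\begin{equation}\label{problem}
Au\cap F(u)\neq\emptyset,\qquad u\in U.
\end{equation}
Here $U$ is a relatively open part of a closed set $K$ in a real Banach space $E$, the operator $A$ is quasi-$m$-accretive with compact resolvents preserving $K$, and $F\colon U\multi E$ has convex weakly compact values which meet the tangent cones of $K$. A typical instance is a stationary reaction-diffusion system with a discontinuous reaction term, $K$ being the cone of nonnegative functions.

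Without constraints, Chen \cite{Chen} obtained a degree for such problems from the resolvents $J_\lam=(I+\lam A)^{-1}$. The natural constraint sets are the $\mathcal L$-retracts of Ben-El-Mechaiekh and Kryszewski \cite{BK}; see \cite{CK1} for the degree of tangent fields on such sets. For a continuous single-valued perturbation $f$, \'Cwiszewski and Kryszewski \cite{CK2} defined the constrained degree as the fixed point index of
\begin{equation}\label{map}
u\mapsto J_\lam\, r\big(u+\lam f(u)\big),
\end{equation}
where $r$ retracts a neighborhood of $K$ onto $K$ and $\lam>0$ is small. Linear operators with Hausdorff upper semicontinuous ($H$-usc) perturbations were treated by Kryszewski and Siemianowski \cite{KS2,KS1}.

Kryszewski and Maciejewski \cite{KM} constructed the degree for \eqref{problem} in two situations, by two methods. If $E^*$ is uniformly convex and $F$ is $H$-usc, they take for $f$ a graph approximation of $F$, built with star refinements \cite[Theorem 3.5]{KM}. If $F$ is only weakly usc, graph approximations may not exist. In this case they assume that $A$ is linear, and use the minimax theorem and the adjoint resolvent to build a field of functionals separating $Au$ from $F(u)$ \cite[Theorem 3.10]{KM}.

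We show that neither device is needed. We keep the map \eqref{map}, but ask only that $f$ be almost tangent and that
\begin{equation}\label{hull}
f(u)\in\conv F\big(B(u,\eps)\big)+\eps B.
\end{equation}
Gluing tangent vectors by a partition of unity gives such an $f$ at once, and these maps form a convex set. The convex hull does no harm, because the weak topology is locally convex. A single localization lemma then shows that the degree is well defined and gives its existence and homotopy properties. We obtain both degrees of \cite{KM}, and also the case covered by neither: $A$ nonlinear, $F$ weakly usc and $E^*$ uniformly convex.

Approximations of type \eqref{hull} are a familiar tool for differential inclusions (see \cite{AC,Bothe} and \cite[Section 4]{KS2}); our contribution is to base the constrained degree on them. The estimate \eqref{est} is the one used in \cite{CK2,KS1,KM}. The proof of Lemma \ref{demi}(a), the homotopy between retractions and the homotopy used for normalization follow \cite{KM}. No result of \cite{KM} is used in the proofs.

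Section 2 collects standard tools, and Section 3 contains the construction and the main theorem. In Section 4 we identify our degree with the second degree of \cite{KM}. We also show there that, when linear operators vary along a homotopy in a general Banach space, our closedness hypothesis cannot be dropped.

\section{Preliminaries}

\noindent{\sc Notation:} We write $B$ for the open unit ball of $E$, $B(x,\eps)$ for an open ball in a metric space, and $\weak$ for weak convergence. Products carry the maximum metric. The set $K\subset E$ is nonempty and closed, $d_K:=\dist(\cdot,K)$ and $B(K,\eta):=\{d_K<\eta\}$. For subsets of $K$, openness, closure and boundary refer to $K$. A map is \emph{compact} if it is continuous and sends bounded sets to relatively compact sets.

\medskip
\noindent{\sc Set-valued maps:} Let $X$ be a metric space and let $\Phi\colon X\multi E$ have nonempty convex weakly compact values. It is \emph{weakly usc} if $\{x\mid\Phi(x)\subset O\}$ is open for every weakly open $O$. It is \emph{$H$-usc} if, for all $x$ and $\eps>0$, one has $\Phi(y)\subset\Phi(x)+\eps B$ for $y$ near $x$. By compactness, every weakly open $O\supset\Phi(x)$ contains $\Phi(x)+N$ for some convex weakly open neighborhood $N$ of $0$. In particular $H$-usc maps are weakly usc. Put
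$$\Phi^\eps(x):=\conv\Phi\big(B(x,\eps)\big)+\eps B.$$

\begin{Lem}\label{limit}
Let $\Phi$ be weakly usc. If $x_n\to x$, $\eps_n\to0$ and $v_n\in\Phi^{\eps_n}(x_n)$, then a subsequence of $(v_n)$ converges weakly to a point of $\Phi(x)$. In particular $\Phi$ is locally bounded.
\end{Lem}

\begin{proof}
Changing $v_n$ by a null sequence, we may assume that $v_n\in\conv\Phi(B(x_n,\eps_n))$. For $N$ as above, $\Phi(x)+N$ is weakly open and convex. So for large $n$ it contains $\Phi(B(x_n,\eps_n))$, and hence $v_n$. Thus every weak neighborhood of the weakly compact set $\Phi(x)$ contains all but finitely many $v_n$. It follows that $\Phi(x)\cup\{v_n\mid n\geq 1\}$ is weakly compact and that all weak cluster points of $(v_n)$ lie in $\Phi(x)$. The Eberlein--\v Smulian theorem gives the subsequence.
\end{proof}

\noindent{\sc Accretive operators} (see \cite[Chapter 3]{Barbu}): An operator $A\colon D(A)\multi E$ is \emph{$\omega$-$m$-accretive} if $A+\omega I$ is $m$-accretive. For $\lam>0$ with $\lam\omega<1$, the resolvent $J_\lam\colon E\to D(A)$ is then single-valued and $(1-\lam\omega)^{-1}$-Lipschitz, and
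\begin{equation}\label{res}
v\in Au\iff u=J_\lam(u+\lam v).
\end{equation}
Moreover $J_\lam u\to u$ as $\lam\to0$ for $u\in\ov{D(A)}$.

A family $\{A(t)\}_{t\in[0,1]}$ of $\omega$-$m$-accretive operators, with resolvents $J^t_\lam$, is \emph{resolvent compact} if $(y,t)\mapsto J_\lam^ty$ is compact for each $\lam$ as above. (If $\omega$ depends continuously on $t$, as in \cite{KM}, replace it by its maximum.) From \eqref{res} we get $J^t_\mu y=J^t_\lam\big(\frac\lam\mu y+(1-\frac\lam\mu)J^t_\mu y\big)$. Hence $J_\lam^ty\to J_\mu^ty$ as $\lam\to\mu>0$, uniformly on bounded subsets of $E\times[0,1]$. Therefore $(y,t,\lam)\mapsto J^t_\lam y$ is compact when $\lam$ ranges over a compact interval of allowed values.

The family is \emph{demiclosed} if $t_n\to t$, $u_n\to u$ and $A(t_n)u_n\ni v_n\weak v$ imply $v\in A(t)u$.

\begin{Lem}\label{demi}
A resolvent compact family is demiclosed in each of the following cases:
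\begin{enumerate}
\item[(a)] $E^*$ is uniformly convex;
\item[(b)] the operators are linear and $t\mapsto J^t_\mu$ is continuous in the operator norm for some $\mu$; in particular, if $A(t)$ is linear and independent of $t$.
\end{enumerate}
\end{Lem}

\begin{proof}
Take sequences as in the definition and put $y:=J^t_\mu(u+\mu v)$, where $\mu>0$, $\mu\omega<1$. By \eqref{res} we need $y=u$. In case (b), $u_n=J_\mu^{t_n}(u_n+\mu v_n)\weak y$, as required. In case (a) the duality map $j\colon E\to E^*$ is single-valued and norm continuous \cite[Chapter 1]{Barbu}. We have $y_n:=J_\mu^{t_n}(u+\mu v)\to y$ and $v+\mu^{-1}(u-y_n)\in A(t_n)y_n$, so by accretivity
$$\big\la v_n-v-\mu^{-1}(u-y_n),\,j(u_n-y_n)\big\ra\geq-\omega\|u_n-y_n\|^2.$$
In the limit $(\mu^{-1}-\omega)\|u-y\|^2\leq0$.
\end{proof}

\noindent{\sc Tangent cones and $\mathcal L$-retracts:} The Clarke derivative
$$d_K^\circ(u;v):=\limsup_{y\to u,\ h\to0^+}\frac{d_K(y+hv)-d_K(y)}{h}$$
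is upper semicontinuous in $(u,v)$ and convex in $v$ \cite[Proposition 2.1.1]{Clarke}. The \emph{Clarke tangent cone} at $u\in K$ is $T_K(u):=\{v\mid d_K^\circ(u;v)=0\}$. From now on $K$ is an \emph{$\mathcal L$-retract}: for some $\eta>0$ and $L\geq1$ there is a continuous $r\colon B(K,\eta)\to K$, called an \emph{$\mathcal L$-retraction}, such that
\begin{equation}\label{retr}
\|r(y)-y\|\leq L\,d_K(y).
\end{equation}
Being a neighborhood retract of $E$, the set $K$ is an ANR.

\medskip
\noindent{\sc Fixed point index on ANRs} (see \cite{Granas,GD}): Let $W\subset K$ be open and bounded, and let $g\colon\ov W\to K$ be compact with no fixed points on $\partial W$. The integer $\ind_K(g,W)$ vanishes if $g$ has no fixed points. It is additive over disjoint open subsets of $W$ which together contain all fixed points; this includes excision. It is invariant under compact homotopies with no fixed points on $\partial W$.

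Finally, let $g\colon K\to K$ have relatively compact image, and let $g_*$ be the induced map on rational singular homology. Then $H_*(K)/\bigcup_n\ker g_*^n$ is finite-dimensional, and $\ind_K(g,K)$ is the alternating sum of the traces of $g_*$ on this graded quotient (the generalized Lefschetz number).

\section{The constrained coincidence degree}

Let $U\subset K$ be open, and let $\Coin(A,F;U)$ denote the set of solutions of \eqref{problem}.

\begin{Ass}\label{hom}
We call $(\{A(t)\}_{t\in[0,1]},\Phi)$ an \emph{admissible homotopy} if:
\begin{enumerate}
\item the family $\{A(t)\}$ is resolvent compact and demiclosed, and $J_\lam^t(K)\subset K$ for all $t$ and $0<\lam\leq\bar\lam$, where $\bar\lam\omega<1$;
\item $\Phi\colon U\times[0,1]\multi E$ is weakly usc with convex weakly compact values, and $\Phi(u,t)\cap T_K(u)\neq\emptyset$ for all $(u,t)$;
\item the set $C:=\bigcup_t\Coin(A(t),\Phi(\cdot,t);U)$ is compact.
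\end{enumerate}
A pair $(A,F)$ is \emph{admissible} if the constant homotopy $A(t)=A$, $\Phi(\cdot,t)=F$ is admissible.
\end{Ass}

\begin{Rem}
(i) By Lemma \ref{demi}, this includes all pairs and homotopies of \cite[Section 3.1]{KM}, where $E^*$ is uniformly convex and the perturbations are $H$-usc. It also includes all pairs of \cite[Section 3.2]{KM}, where $A$ is linear and $E$ is arbitrary.

(ii) Each pair $(A(t),\Phi(\cdot,t))$ of an admissible homotopy is admissible. Indeed, its coincidence set is closed in $C$ by Lemma \ref{limit} and demiclosedness.
\end{Rem}

\noindent{\sc The construction:} In Steps 1 and 2 we work with an admissible homotopy and write $x=(u,t)$. For a pair $(A,F)$ the variable $t$ is omitted. Since $C$ is compact and $\Phi$ is locally bounded, we can fix a bounded open set $W\subset K$ and $m>0$ with
\begin{equation}\label{W}
C\subset W\subset\ov W\subset U,\qquad\Phi(\ov W\times[0,1])\subset m\ov B.
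\end{equation}

\medskip
\noindent\emph{Step 1: approximations.} A continuous $f\colon\ov W\times[0,1]\to m\ov B$ is an \emph{$\eps$-approximation} of $\Phi$ if
\begin{equation}\label{app}
f(x)\in\Phi^\eps(x)\quad\text{and}\quad d_K^\circ(u;f(x))<\eps\qquad\text{for all }x.
\end{equation}
These maps form a convex set, which shrinks as $\eps$ decreases.

\begin{Lem}\label{exist}
For every $\eps>0$ there is an $\eps$-approximation $f$ of $\Phi$ such that $f(\cdot,i)$ is an $\eps$-approximation of $\Phi(\cdot,i)$ for $i=0,1$.
\end{Lem}

\begin{proof}
For each $z=(u_z,t_z)\in\ov W\times[0,1]$ choose $v_z\in\Phi(z)\cap T_K(u_z)$. The set
$$V_z:=\big\{x\in B(z,\eps)\ \big|\ d_K^\circ(u;v_z)<\eps,\ t\notin\{0,1\}\setminus\{t_z\}\big\}$$
is an open neighborhood of $z$. Let $\{\alpha_z\}$ be a locally finite partition of unity on $\ov W\times[0,1]$ subordinate to $\{V_z\}$, and put $f:=\sum_z\alpha_zv_z$. Then $\|f\|\leq m$ and \eqref{app} hold by convexity. Only points $z$ with $t_z=i$ contribute to $f(\cdot,i)$, which gives the last assertion.
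\end{proof}

\noindent\emph{Step 2: localization.} Fix $\mathcal L$-retractions $r_t\colon B(K,\eta)\to K$, $t\in[0,1]$, with a common constant $L$ and with $r_t(y)$ continuous in $(y,t)$. For a continuous $f\colon\ov W\times[0,1]\to m\ov B$ and $0<\lam<\min\{\bar\lam,\eta/m\}$, define the compact map
$$g_\lam\colon\ov W\times[0,1]\to K,\qquad g_\lam(x):=J^t_\lam\, r_t\big(u+\lam f(x)\big).$$
Let $Z$ be the closure of the set of those $u\in\ov W$ for which some $A(t)u$ contains a vector $v$ with $\|v\|\leq(L+1)m$. Such a point equals $J^t_{\bar\lam}(u+\bar\lam v)$, so $Z$ is compact. It does not depend on $f$ or $\lam$.

\begin{Lem}\label{near}
Let $Y\subset\ov W$ be closed and let $d_K^\circ(u;f(x))<\eps$ on $Y\times[0,1]$. For all small $\lam$, if $u\in Y$ and $u=g_\lam(x)$, then $u\in Z$ and $\dist(f(x),A(t)u)<L\eps$.
\end{Lem}

\begin{proof}
By \eqref{res} the vector $v:=\lam^{-1}\big(r_t(u+\lam f(x))-u\big)$ lies in $A(t)u$, and by \eqref{retr}
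\begin{equation}\label{est}
\|v-f(x)\|\leq L\lam^{-1}d_K\big(u+\lam f(x)\big)\leq Lm.
\end{equation}
Hence $u\in Z$. For small $\lam$ the middle term is less than $L\eps$ on the whole compact set $(Y\cap Z)\times[0,1]$. Indeed, if $x_n\to x$ in this set and $\lam_n\to0$, then, $d_K$ being Lipschitz and zero at $u_n$,
\[\limsup_{n\to\infty}\lam_n^{-1}d_K\big(u_n+\lam_nf(x_n)\big)\leq d_K^\circ(u;f(x))<\eps.\qedhere\]
\end{proof}

\begin{Lem}[Localization]\label{loc}
Let $Y\subset\ov W$ be closed and disjoint from $C$. There is $\eps>0$ such that, for every $\eps$-approximation $f$ and all sufficiently small $\lam$ (depending on $f$), we have $g_\lam(u,t)\neq u$ on $Y\times[0,1]$.
\end{Lem}

\begin{proof}
If this fails for every $\eps=1/n$, then Lemma \ref{near} and \eqref{app} give
$$x_n=(u_n,t_n)\in(Y\cap Z)\times[0,1],\qquad v_n\in A(t_n)u_n\cap\Phi^{(L+1)/n}(x_n).$$
Along a subsequence $x_n\to(u,t)$ and, by Lemma \ref{limit}, $v_n\weak v\in\Phi(u,t)$. By demiclosedness $v\in A(t)u$. Thus $u\in Y\cap C$, a contradiction.
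\end{proof}

\noindent\emph{Step 3: the definition.} Let $(A,F)$ be admissible, let $r$ be an $\mathcal L$-retraction and let $f$ be an $\eps$-approximation of $F$. If $\eps$ is small, Lemma \ref{loc} with $Y=\partial W$ shows that the index below is defined for all small $\lam$. Using $\lam$ as a homotopy parameter, we see that it is the same for all of them. We put
\begin{equation}\label{def}
\deg_K(A,F;U):=\ind_K\big(J_\lam\circ r\circ(I+\lam f),W\big),
\end{equation}
where first $\eps$, and then $\lam$, is taken sufficiently small.

This number does not depend on $f$ or $r$. Let $f_0,f_1$ be $\eps$-approximations and let $r_0,r_1$ be $\mathcal L$-retractions, with common $\eta$ and $L$. Put
$$f(u,t):=(1-t)f_0(u)+tf_1(u),\qquad y_t:=(1-t)y+tr_1(y),\qquad r_t(y):=r_0(y_t).$$
Then $f$ is an $\eps$-approximation of the constant homotopy. We have $\|y_t-y\|\leq tLd_K(y)$ and $d_K(y_t)\leq\|y_t-r_1(y)\|\leq(1-t)Ld_K(y)$. So $r_t$ is defined on $B(K,\eta/L)$ and satisfies \eqref{retr} with the constant $L^2$. By Lemma \ref{loc} with $Y=\partial W$, the two indices agree for small $\eps$ and $\lam$.

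Nor does it depend on $m$ or $W$. Increasing $m$ only enlarges the set of approximations. If $W'\subset W$ also satisfies \eqref{W}, apply Lemma \ref{loc} with $Y=\ov W\setminus W'$ and excise $Y$. Two arbitrary choices are compared through their intersection.

\begin{Th}\label{main}
The degree \eqref{def} of an admissible pair $(A,F)$, with $C=\Coin(A,F;U)$, has the following properties.
\begin{enumerate}
\item \emph{(Existence)} If $\deg_K(A,F;U)\neq0$, then $C\neq\emptyset$.
\item \emph{(Additivity)} If $U_1,U_2\subset U$ are open, $C\subset U_1\cup U_2$ and $C\cap U_1\cap U_2=\emptyset$, then
$$\deg_K(A,F;U)=\deg_K(A,F;U_1)+\deg_K(A,F;U_2).$$
\item \emph{(Homotopy invariance)} For every admissible homotopy $(\{A(t)\},\Phi)$,
$$\deg_K(A(0),\Phi(\cdot,0);U)=\deg_K(A(1),\Phi(\cdot,1);U).$$
\item \emph{(Normalization)} If $U=K$ and the sets $K$ and $F(K)$ are bounded, then $K_A:=K\cap\ov{D(A)}$ has finite-dimensional rational homology and $\deg_K(A,F;K)=\chi(K_A)$.
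\end{enumerate}
\end{Th}

\begin{proof}
(1) If $C=\emptyset$, apply Lemma \ref{loc} with $Y=\ov W$.

(2) The sets $C\cap U_1=C\setminus U_2$ and $C\cap U_2=C\setminus U_1$ are compact and disjoint. Choose neighborhoods $W_i$ of them as in \eqref{W}, with disjoint closures $\ov{W_i}\subset U_i$. Two $\eps$-approximations of $F|_{U_i}$ on $\ov{W_i}$, $i=1,2$, together form an $\eps$-approximation of $F$ on $\ov{W_1\cup W_2}$. Now use the additivity of the index.

(3) Take $f$ from Lemma \ref{exist} with $\eps$ small, and $r_t=r$. For small $\lam$, the maps $g_\lam(\cdot,0)$ and $g_\lam(\cdot,1)$ compute the two degrees. By Lemma \ref{loc} the homotopy $g_\lam$ has no fixed points on $\partial W$.

(4) Take $W=K$ and $g=g_\lam$ as in \eqref{def}. Since $g(K)\subset K_A$, we may write $g=\iota\circ p$, where $p\colon K\to K_A$ and $\iota\colon K_A\to K$ is the inclusion. For $u\in K_A$ and $u'\in K$,
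$$\|g_\mu(u')-u\|\leq(1-\mu\omega)^{-1}\big(\|u'-u\|+(L+1)m\mu\big)+\|J_\mu u-u\|,$$
which tends to $0$ as $(u',\mu)\to(u,0)$. So the maps $g_\mu$, $0\leq\mu\leq\lam$, with $g_0:=I$, form a homotopy in $K_A$ from the identity to $p\circ\iota$. Thus $p_*\iota_*$ is the identity, and $g_*=\iota_*p_*$ is a projection onto a copy of $H_*(K_A)$. The quotient $H_*(K)/\bigcup_n\ker g_*^n$ is therefore isomorphic to $H_*(K_A)$, and $g_*$ acts on it as the identity. Hence $H_*(K_A)$ is finite-dimensional and $\ind_K(g,K)=\chi(K_A)$.
\end{proof}

\begin{Rem}
(i) The first degree of \cite{KM} is given by formula \eqref{def}, with $f$ subject to the stronger condition $f(u)\in F(B(u,\eps))+\eps B$. There $W$ is chosen so that these maps are uniformly bounded on $\ov W$, as they are for any small neighborhood of $C$. They are then $\eps$-approximations in our sense. So the two degrees coincide, and Theorem \ref{main} contains \cite[Theorem 3.5]{KM}.

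(ii) We did not need such graph approximations, but for $H$-usc $F$ they come from the proof of Lemma \ref{exist} by a classical argument (cf.\ \cite{AC,KS1}). Choose $0<\delta_z<\eps$ with $F(B(z,2\delta_z))\subset F(z)+\eps B$, and replace $V_z$ by $V_z\cap B(z,\delta_z)$. Then $f(u)\in F(z)+\eps B$, where $z$ has the largest $\delta_z$ among the points with $\alpha_z(u)>0$.

(iii) For perturbations that are usc in norm and have compact convex values, demiclosedness may be omitted, in any Banach space (cf.\ \cite[Remark 3.4]{KM}). The proof of Lemma \ref{limit}, read in the norm topology, then gives norm convergence, and one passes to the limit in \eqref{res}.
\end{Rem}

\section{Linear operators}

Let $(A,F)$ be admissible with $A$ linear, let $W$ satisfy \eqref{W}, and let $r$ be an $\mathcal L$-retraction with constant $L$. The second degree of \cite{KM} is the index of $J_\lam\circ r\circ(I+\lam f_0)$ on $W$ for small $\lam$, where $f_0\colon\ov W\to E$ is a bounded continuous map with the following property. There are $\delta>0$ and continuous maps $q\colon\partial W\to E^*$, $w\colon\partial W\to\R$ such that, for $u\in\partial W$,
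\begin{equation}\label{sep}
\begin{gathered}
\|q(u)\|\leq1,\qquad w(u)=\la Au,q(u)\ra\ \text{ if }u\in D(A),\qquad d_K^\circ(u;f_0(u))<\delta/L,\\
\la v,q(u)\ra>w(u)+\delta\quad\text{for all }v\in F(u)\cup\{f_0(u)\}.
\end{gathered}
\end{equation}
The next statement serves only to identify that degree with ours.

\begin{Prop}\label{same}
If \eqref{sep} holds, then $\ind_K(J_\lam\circ r\circ(I+\lam f_0),W)=\deg_K(A,F;U)$ for all small $\lam$.
\end{Prop}

\begin{proof}
Increase $m$ so that $\|f_0\|\leq m$. For small $\eps$, every $\eps$-approximation $f_1$ of $F$ satisfies $\la f_1(u),q(u)\ra>w(u)+\delta$ on the compact set $Z\cap\partial W$. Otherwise Lemma \ref{limit} would give $u\in\partial W$ and $v\in F(u)$ violating \eqref{sep}. Take such an $f_1$ with $\eps\leq\delta/L$, and put $f(\cdot,t):=(1-t)f_0+tf_1$. Then $d_K^\circ(u;f(u,t))<\delta/L$ on $\partial W\times[0,1]$, while
$$\|f(u,t)-Au\|\geq\la f(u,t),q(u)\ra-w(u)>\delta\qquad\text{for }u\in Z\cap\partial W\cap D(A).$$
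By Lemma \ref{near}, for small $\lam$ the homotopy $g_\lam$ has no fixed points on $\partial W$.
\end{proof}

Thus Theorem \ref{main} also yields \cite[Theorem 3.10]{KM}, whose precise formulation is not spelled out there. We obtain existence, additivity and normalization in every Banach space. We obtain homotopy invariance for a fixed linear $A$, and more generally for every demiclosed family, such as those in Lemma \ref{demi}. For arbitrary resolvent compact families of linear operators, homotopy invariance is false.

\begin{Ex}
Let $E=K$ be the space of continuous functions on $[-2,2]$ vanishing at $\pm2$, with the maximum norm. Let $\Gamma(\xi,\zeta):=\frac14(2+\min\{\xi,\zeta\})(2-\max\{\xi,\zeta\})$ be the Dirichlet Green function, and for $t\in[0,1]$ put
$$(G_tv)(\xi):=\int_{-2}^2\Gamma(\xi,\zeta)v(\zeta)\,d\zeta+\Gamma(\xi,t)v(t).$$
Thus $u=G_tv$ means that $u\in E$ and $-u''=v+v(t)\delta_t$, where $\delta_t$ is the Dirac mass. The operator $G_t$ is injective. Its inverse $A(t)$ is densely defined, since its domain contains all test functions that are constant near $t$.

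At a positive maximum of $u=G_tv$ we have $v\geq0$, for otherwise $u$ would be strictly convex nearby. Applying this to $\pm u$ gives $\|u\|\leq\|u+\lam v\|$, and hence $\lam\|v\|\leq2\|(G_t+\lam I)v\|$, for $\lam>0$. The operators $G_t$ are strongly continuous in $t$ and map $B$ into one compact set, by the Arzel\`a--Ascoli theorem. By the Fredholm alternative $G_t+\lam I$ is invertible, and the inverse has norm at most $2/\lam$. So the $A(t)$ are $m$-accretive, $J_\lam^t=G_t(G_t+\lam I)^{-1}$, and the family is resolvent compact.

Let $v_0:=0$ and $v_t(\xi):=\max\{0,1-|\xi-t|/t\}$ for $t\in(0,1]$. As $t\to0$, the functions $v_t$ tend to $0$ pointwise and boundedly, hence weakly. So $\Phi(u,t):=\{v_t\}$ is weakly usc. The only solution of $A(t)u=v_t$ is $G_tv_t$, and for $t>0$ its norm is at least $\Gamma(t,t)\geq\frac34$. For $U=\frac12B$ we get $C=\{0\}$, and all of Assumption \ref{hom} holds except demiclosedness.

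Both end pairs are admissible by Lemma \ref{demi}(b). The degree at $t=1$ is $0$, as there are no solutions in $U$. At $t=0$ we may take $f=0$ and $r=I$. The maps $sJ^0_\lam$, $s\in[0,1]$, have no nonzero fixed points, so the degree is the index of the constant map $0$, which is $1$.
\end{Ex}

\end{document}
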